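\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmprime}{Theorem \ref{thm:main}$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Mobile vs.\ point guards in galleries with and without holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare point guards with mobile guards in orthogonal art galleries under rectangular vision. If a gallery with $h$ holes can be covered by $m_V$ vertical mobile guards, and also by $m_H\le m_V$ horizontal ones, then it can be covered by
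\[
\min\left\{\left\lfloor \tfrac43(m_V+m_H+h-1)\right\rfloor,\ m_V+2(m_H+h-1)\right\}
\]
point guards. Gy\H{o}ri and Mezei proved the first of these bounds for $h=0$. For $h=0$ our bound is attained for every pair $(m_V,m_H)$, and for each $h\ge1$ it is attained for all but finitely many of the pairs that can occur.
\end{abstract}

\section{Introduction}

The classical art gallery theorems bound the number of guards by the number $n$ of vertices. An orthogonal polygon without holes can be covered by $\lfloor n/4\rfloor$ point guards \cite{KKK,Gy,OR}, and by $\lfloor(3n+4)/16\rfloor$ mobile guards \cite{Ag}. Both theorems were later extended to polygons with $h$ holes. Hoffmann \cite{Ho} showed that $\lfloor n/4\rfloor$ point guards are still enough, and Gy\H{o}ri, Hoffmann, Kriegel and Shermer \cite{GHKS} obtained the bound $\lfloor(3n+4h+4)/16\rfloor$ for mobile guards.

\medskip

Our guards have rectangular vision, or $r$-vision: they see a point if the axis-parallel rectangle spanned by the guard and the point lies in the gallery. In a polygon without holes, a smallest system of such point guards can be found in polynomial time by a theorem of Worman and Keil \cite{WK}, and in quadratic time by a theorem of Mezei \cite{Me}. With holes the problem is NP-hard \cite{BM}. Horizontal and vertical mobile guards with $r$-vision correspond to the sliding cameras of Katz and Morgenstern \cite{KM}.

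\medskip

Gy\H{o}ri and Mezei \cite{GM} compared the two kinds of guards without reference to $n$. Let $p$, $m_V$ and $m_H$ be the least numbers of point guards, of vertical mobile guards and of horizontal mobile guards that cover a gallery. For galleries without holes they proved
\begin{equation}\label{eq:GM}
p\le\left\lfloor\frac{4(m_V+m_H-1)}{3}\right\rfloor .
\end{equation}
They showed that \eqref{eq:GM} is sharp for every value of the sum $m_V+m_H$, and for the pairs with $m_V\le 2(m_H-1)$ and $m_H\le 2(m_V-1)$. They also noted that $p\le m_V+m_H-1$ if $m_V=1$ or $m_H=1$. Finally, they gave galleries with holes in which $p/(m_V+m_H)$ is arbitrarily large. We know of no later improvement of \eqref{eq:GM}, and of no version of it that allows holes.

\medskip

Our main result, Theorem~\ref{thm:main}, strengthens \eqref{eq:GM} in two ways. First, the inequality holds for every orthogonal gallery once each hole is counted as one more mobile guard, and the resulting cost of $\frac43$ point guards per hole is best possible. Second, we prove that $p\le m_V+2(m_H+h-1)$. For $h=0$ this is stronger than \eqref{eq:GM} whenever $m_V>2m_H$, and it completes the determination of the largest possible $p$ for every pair $(m_V,m_H)$.

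\medskip

The proof in \cite{GM} depends on the chordal bipartiteness of an intersection graph of slices, a property that holes can destroy. We work in the arrangement of the mobile guards instead, and we do not use \eqref{eq:GM}, so we also obtain a shorter proof of that inequality. From \cite{GM} we borrow the idea of an auxiliary graph on the corners of the arrangement, and the building blocks of the extremal examples. The last section gives an algorithmic consequence for galleries with holes.

\section{Definitions and preliminaries}\label{sec:defs}

A \textbf{rectilinear domain with \boldmath$h$ holes} is a compact connected region $D\subset\mathbb R^2$ bounded by $h+1$ pairwise disjoint simple polygons with axis-parallel sides. We allow $h=0$. All rectangles are axis-parallel, and the \textbf{height} of a point or of a horizontal segment is its second coordinate.

\medskip

We write $[x,y]$ for the smallest, possibly degenerate, rectangle containing the points $x$ and $y$. The point $x$ \textbf{sees} $y$ if $[x,y]\subseteq D$. A \textbf{point guard} is a point of $D$, and it covers the points it sees. A \textbf{vertical} or \textbf{horizontal mobile guard} is a segment of that direction in $D$, and it covers the points seen from at least one of its points. A set of guards that covers $D$ is a \textbf{guard system}. (In \cite{GM} the guards are also kept off the lines through vertices, after a lemma showing that no generality is lost.)

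\medskip

We may always assume that mobile guards are maximal segments of $D$. A maximal vertical guard covers $x$ if and only if some horizontal segment of $D$ joins it to $x$, and the same holds with the directions exchanged.

\medskip

Let $M_V$ be a vertical and $M_H$ a horizontal mobile guard system. The triple $(D,M_V,M_H)$ is in \textbf{general position} if
\begin{itemize}
\item[(G1)] any two collinear sides of $D$ have the interior of $D$ on the same side, and
\item[(G2)] the guards are maximal segments whose lines contain no vertex of $D$.
\end{itemize}
General position is reached by thickening the domain, as in \cite{GM,Me}.

\begin{lemma}\label{lemma:technical}
Let $M_V$ and $M_H$ be a vertical and a horizontal mobile guard system of $D$, and let $D_\eps=D+[-\eps,\eps]^2$. For all small $\eps>0$, the domain $D_\eps$ has as many holes as $D$, and the maximal extensions of the guards form two guard systems of $D_\eps$ in general position. If all these domains have point guard systems of size at most $k$, then so does $D$.
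\end{lemma}

\begin{proof}
For small $\eps$, the domain $D_\eps$ arises by moving every side of $D$ outwards by $\eps$, while the lines of the guards stay fixed. This preserves the holes and gives (G1) and (G2). If $y$ sees $x$ in $D$, then $[x,y]+[-\eps,\eps]^2\subseteq D_\eps$, so $y$ sees all of $x+[-\eps,\eps]^2$ in $D_\eps$. Hence both systems cover $D_\eps$.

For the last statement, let $\eps\to0$ along a sequence on which each of the $k$ point guards converges. Any $x\in D$ is seen infinitely often by the guard of some fixed index. As $D$ is closed, the limit of that guard sees $x$ in $D$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be a rectilinear domain with $h\ge0$ holes. Let $m_V$, $m_H$ and $p$ be the minimum sizes of a vertical mobile guard system, a horizontal mobile guard system and a point guard system of $D$. Then
\[
p\le\min\left\{\left\lfloor\frac{4(m_V+m_H+h-1)}{3}\right\rfloor,\ \ m_V+2(m_H+h-1),\ \ m_H+2(m_V+h-1)\right\}.
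\]
\end{theorem}

We first examine how sharp the theorem is. A vertical line through a hole meets $D$ in at least two components, and each of them must meet a different horizontal guard. Thus $h\ge1$ forces $m_H\ge2$, and likewise $m_V\ge2$. Up to exchanging the axes, the next proposition therefore covers all pairs $(m_V,m_H)$ if $h=0$, and all but finitely many possible pairs for each $h\ge 1$.

\begin{proposition}\label{prop:sharp}
Let $a\ge b\ge1$ and $h\ge0$ be integers. Suppose that $h=0$, or that $b\ge2$ and $a\ge4h+2$. Then some domain with $h$ holes, $m_V=a$ and $m_H=b$ attains equality in Theorem~\ref{thm:main}.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \y in {0,1.5} \fill[black!20] (-0.8,\y-0.12) rectangle (5.3,\y+0.12);
\foreach \x in {0,1.5,3,4.5} \fill[black!20] (\x-0.12,-0.8) rectangle (\x+0.12,2.3);
\foreach \x in {0,3} \fill[black!20] (\x,0) rectangle (\x+1.5,1.5);
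\foreach \x in {0,1.5,3,4.5} {\foreach \y in {0,1.5} \fill[black!20] (\x-0.24,\y-0.24) rectangle (\x+0.24,\y+0.24);}
\foreach \y in {0,1.5} \draw[thick,dotted] (-0.68,\y)--(5.18,\y);
\foreach \x in {0,1.5,3,4.5} \draw[thick,dotted] (\x,-0.68)--(\x,2.18);
\foreach \x in {-0.24,1.74,2.76,4.74} {\foreach \y in {-0.24,1.74} \fill (\x,\y) circle (1.5pt);}
\end{tikzpicture}
\caption{A ladder with $m_V=4$, $m_H=2$, $h=1$ and $p=8$. No point guard sees two of the dots.}\label{fig:ladder}
\end{figure}

\begin{proof}
Take a connected union of $a$ vertical and $b$ horizontal segments, no two of them collinear, whose set $U$ of intersection points contains no endpoint. Choose some pairwise disjoint closed rectangles, called rooms, each bounded by four of the segments and entered by none. Let $K$ be the union of the segments and the rooms, and for small $\eps>0$ put
\[
D=\big(K+[-\eps,\eps]^2\big)\cup\big(U+[-2\eps,2\eps]^2\big).
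\]
The holes of $D$ correspond to the bounded components of $\mathbb R^2\setminus K$. Since $D$ is a union of rectangles that each contain a point of $U$, we have $p\le|U|$, $m_V\le a$ and $m_H\le b$.

For $u\in U$, consider the vertex of the square $u+[-2\eps,2\eps]^2$ that is opposite to the room at $u$, or any vertex if there is no such room. This vertex is seen only from within the square. Every guard system thus meets all the squares, so $p=|U|$, $m_V=a$ and $m_H=b$.

If $b=1$ and $h=0$, cross one horizontal segment by $a$ vertical ones. Then $p=a$, as required.

Let $b\ge2$. Start from a ladder of $2$ horizontal and $2h+2$ vertical segments in which every other bounded face, beginning with the first, is a room (Figure~\ref{fig:ladder}). It has $h$ holes and $4h+4$ intersection points. Prolong one horizontal and one vertical segment into the outer face. Along these prolongations we may repeatedly add a short crossing segment, or a small room bounded by the prolongation and three new short segments. These steps create no holes, and they increase $(m_V,m_H,p)$ by
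\[
(1,0,1),\quad(0,1,1),\quad(2,1,4)\quad\text{or}\quad(1,2,4).
\]
We have to add $A=a-2h-2$ vertical and $B=b-2$ horizontal segments. A new room uses one segment of each direction and a third of either direction, so we can make $j=\min\{A,B,\lfloor(A+B)/3\rfloor\}$ new rooms. From $a\ge4h+2$ and $a\ge b$ we get $2A\ge B$, so the term $A$ may be dropped from this minimum. Therefore
\[
p=4h+4+A+B+j=\min\left\{a+2(b+h-1),\ \left\lfloor\tfrac43(a+b+h-1)\right\rfloor\right\}.\qedhere
\]
\end{proof}

Equality can also hold when the holes far outnumber the mobile guards. Apply the same construction to a full grid of $2k$ vertical and $2k$ horizontal segments with $k^2$ pairwise disjoint rooms. Then $h=(2k-1)^2-k^2$, so $m_V+m_H+h-1=3k^2$, while $p=4k^2$. Hence no bound of the form $p\le C(m_V+m_H)+ch$ holds with $c<\frac43$, however large the constant $C$ is.

\section{Translating the problem into the language of arrangements}\label{sec:translating}

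Throughout this section and the next, $(D,M_V,M_H)$ is in general position and $D$ has $h$ holes. We call the members of $M_V\cup M_H$ \textbf{patrols}. Their maximality will be used in the following form.
\begin{itemize}
\item[(M)] If a patrol meets a rectangle $R\subseteq D$, then it contains the whole intersection of its line with $R$.
\end{itemize}

A \textbf{crossing} is a common point of a vertical and a horizontal patrol. Every maximal vertical segment of $D$ meets a horizontal patrol, and vice versa. In particular, every patrol contains a crossing. A point of $D$ is \textbf{generic} if it shares no coordinate with a crossing or with a vertex of $D$. A point guard covers a closed set, so it suffices to cover the generic points.

\medskip

A \textbf{cell} is a non-degenerate rectangle in $D$ whose sides lie on patrols and whose interior meets no patrol. By (M), adjacent vertices of a cell are consecutive crossings of a patrol. Put
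\[
\nu=(\text{number of crossings})-(\text{number of cells}).
\]

Take a maximal vertical segment of $D$ whose line contains no vertex of $D$, and cut it at the horizontal patrols. The closed pieces are \textbf{fibers}. A horizontal patrol \textbf{supports} a fiber if it contains one of its ends. Every fiber is supported by one or two patrols, and an end that is not on a horizontal patrol lies on $\partial D$.

\medskip

A \textbf{shaft} is a maximal non-degenerate rectangle in $D$ whose top and bottom sides lie on patrols and whose interior meets no horizontal patrol. Its \textbf{axis} is the vertical segment that halves it. Shafts have disjoint interiors, and each fiber with two supporting patrols lies in exactly one shaft. Both vertical sides of a shaft share a segment with $\partial D$, since otherwise the shaft could be widened. A shaft is \textbf{empty} if no vertical patrol meets it. Let $\kappa$ be the number of empty shafts.

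\medskip

The number of holes enters the proof only through the next lemma.

\begin{lemma}\label{lemma:euler}
$\nu+\kappa\le|M_V|+|M_H|+h-1$.
\end{lemma}

\begin{proof}
Let $s$ be the number of shafts. The horizontal patrols and the axes of the shafts form a plane drawing of a multigraph with $|M_H|$ nodes and $s$ edges. By Euler's formula it has at least $s-|M_H|+1$ bounded faces. A bounded face has an axis on its boundary, so it contains the interior of one half of a shaft. The outer vertical side of that half shares a segment with $\partial D$, so the face also contains points outside $D$. The drawing lies in $D$, hence the face contains a whole hole. It follows that
\begin{equation}\label{eq:shafts}
s\le|M_H|+h-1 .
\end{equation}

Let $c$ be the number of crossings and $f$ the number of cells. There are $c-|M_V|$ segments that join consecutive crossings of a vertical patrol. Each of these segments, and each cell, lies in exactly one shaft. A shaft met by $k\ge1$ vertical patrols contains $k$ of the segments and $k-1$ cells, and an empty shaft contains none of either. Thus $s-\kappa=(c-|M_V|)-f=\nu-|M_V|$. Now apply \eqref{eq:shafts}.
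\end{proof}

In these terms the main theorem takes a stronger form.

\begin{thmprime}
If $(D,M_V,M_H)$ is in general position, then $D$ has a point guard system of size at most
\[
\kappa+\min\left\{\left\lfloor\frac{4\nu}{3}\right\rfloor,\ 2\nu-|M_V|,\ 2\nu-|M_H|\right\}.
\]
\end{thmprime}

To deduce Theorem~\ref{thm:main}, apply Lemma~\ref{lemma:technical} to two minimum mobile guard systems. In each domain $D_\eps$, Lemma~\ref{lemma:euler} gives
\begin{align*}
\kappa+\tfrac43\nu&\le\tfrac43(\nu+\kappa)\le\tfrac43(m_V+m_H+h-1),\\
\kappa+2\nu-|M_V|&\le2(\nu+\kappa)-|M_V|\le m_V+2(m_H+h-1),
\end{align*}
and the third bound follows in the same way.

\medskip

Since $\nu\le m_Vm_H$, we also obtain $p\le m_V+m_H+h-1+\frac13m_Vm_H$. For fixed $m_V$, $m_H$ and large $h$ this is smaller than the bound of Theorem~\ref{thm:main}, so some exceptions in Proposition~\ref{prop:sharp} are unavoidable.

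\section{Proof of Theorem \ref{thm:main}$'$}\label{sec:proof}

We split the generic points into two classes. In Section~\ref{sec:nocrossing}, those that see no crossing are covered by one guard in each empty shaft. In Section~\ref{sec:crossing}, the others are covered by guards placed at crossings. The constant $\frac43$ comes from the second class.

\subsection{Points that see no crossing}\label{sec:nocrossing}

We begin by describing how the fibers change along a horizontal segment.

\begin{claim}\label{claim:change}
Let $\sigma\subseteq D$ be a horizontal segment through a generic point. Suppose that the set of patrols supporting the fibers that meet $\sigma$ changes at some point of $\sigma$. Then the fibers immediately on one side of that point lie in a shaft. Those immediately on the other side are supported only by the top patrol, or only by the bottom patrol, of this shaft, and the height of their other end is strictly between the heights of these two patrols.
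\end{claim}

\begin{proof}
A change can occur only on a vertical line $L$ through a vertex of $D$. By (G1) and symmetry, assume that all sides of $D$ on $L$ have the interior of $D$ on their left. Let $f$ and $f'$ be fibers meeting $\sigma$ just to the left and just to the right of $L$. Then $f'$ can be slid horizontally within $D$ to the line of $f$. By (M), the fiber $f'$ and its translate meet the same horizontal patrols. So the translate is contained in $f$, and every patrol that supports $f'$ supports $f$. If the two sets of supporting patrols differ, then $f$ has two and $f'$ has one, and the claim follows.
\end{proof}

Let $\beta$ be an empty shaft with top patrol $\ell$. Walk left along $\ell$ from the top left vertex of $\beta$ until reaching a crossing, the top side of another shaft, or the end of $\ell$. The fibers that hang down from the traversed part of $\ell$ have their lower ends on $\partial D$. The closure of their union is the \textbf{pocket} of $\beta$. Let $\pi(\beta)$ be the greatest height of these lower ends, with $\pi(\beta)=\infty$ if the walk has length zero.

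\begin{definition}\label{def:high}
A point on the axis of the empty shaft $\beta$ is \textbf{high} if it is the top end of the axis, or
\begin{itemize}
\item[(i)] its height is at least $\pi(\beta)$, or
\item[(ii)] it sees a crossing that lies on the top patrol of $\beta$, to the right of $\beta$.
\end{itemize}
The high points form a non-empty closed set. Let $g(\beta)$ be the lowest one.
\end{definition}

\begin{lemma}\label{lemma:shafts}
Every generic point that sees no crossing is seen by $g(\beta)$ for some empty shaft~$\beta$.
\end{lemma}

\begin{proof}
Let $x$ be such a point. If $x$ lies in a shaft $\beta$, then $\beta$ contains no crossing, so it is empty, and $g(\beta)$ sees $x$. Assume therefore that the fiber through $x$ is supported by a single patrol $\ell$. Let $\sigma\subseteq D$ be a horizontal segment from $x$ to a vertical patrol $v$ that meets no other vertical patrol, and let $y$ be its height.

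Follow $\sigma$ from $x$ for as long as the fibers are supported by $\ell$. Their parts between $\sigma$ and $\ell$ sweep out a rectangle $R\subseteq D$ with a vertex at $x$. As $x$ sees all of $R$, there is no crossing in $R$, and by (M) no vertical patrol meets $R$. So we stop before reaching $v$. By Claim~\ref{claim:change}, we stop at the far side of a shaft $\beta$ that has $\ell$ as one of its two patrols, and the next fibers are supported only by the other one. The rectangle $R$ spans the width of $\beta$, so $\beta$ is empty. Moreover, $R$ contains the part of the axis of $\beta$ between $\sigma$ and $\ell$.

\medskip\noindent\textbf{Case 1.} \emph{The patrol $\ell$ is above $x$, and $\sigma$ runs to the right.}
Let $\beta_0$ be the first shaft that $\sigma$ enters. Its top patrol is $\ell$ and $R$ spans its width, so it is empty and $x$ lies in its pocket. Put $g=g(\beta_0)$. If the height of $g$ is at least $y$, then $g\in R$ and we are done. Suppose that $g$ is lower. If $g$ satisfied (ii) with a crossing $u$, then $[x,u]\subseteq R\cup[g,u]$, and $x$ would see $u$. So $g$ satisfies (i). Then $[x,g]$ lies in the union of $\beta_0$ and its pocket.

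\medskip\noindent\textbf{Case 2.} \emph{The patrol $\ell$ is above $x$, and $\sigma$ runs to the left.}
Just left of $\beta$, the fibers meeting $\sigma$ have their upper ends on $\partial D$, lower than $\ell$. Hence $\pi(\beta)>y$. A crossing $u\in\ell$ to the right of $\beta$ is also to the right of $x$, because $u\notin R$. If a point $z$ of the axis below $\sigma$ saw $u$, then so would $x$, as $x\in[z,u]$. Thus no point of the axis below $\sigma$ is high, and $g(\beta)\in R$.

\medskip

In the two remaining cases $\ell$ is below $x$. Let $\ell'$ be the top patrol of $\beta$. By Claim~\ref{claim:change}, after leaving $\beta$ the segment $\sigma$ runs through fibers supported by $\ell'$ alone, until it reaches $v$ (which then crosses $\ell'$) or enters a shaft $\beta'$ with top patrol $\ell'$. Let $P$ be the closure of the union of these fibers, and let $\pi$ be the greatest height of their lower ends. Then $\pi<y$, and by Claim~\ref{claim:change} the height of $\ell$ is less than $\pi$. By the choice of $\sigma$, no crossing lies in the relative interior of the top side of $P$. Let $z$ be the point where $\sigma$ meets the axis of $\beta$. If $z$ is high, then $g(\beta)\in R$ and we are done.

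\medskip\noindent\textbf{Case 3.} \emph{The patrol $\ell$ is below $x$, and $\sigma$ runs to the left.}
Here $P$ is the pocket of $\beta$. So $\pi(\beta)=\pi<y$, and $z$ is high.

\medskip\noindent\textbf{Case 4.} \emph{The patrol $\ell$ is below $x$, and $\sigma$ runs to the right.}
We may assume that $z$ is not high, so it sees no crossing of $\ell'$ to its right. Therefore $P$ does not end at $v$, but at a shaft $\beta'$. The rectangle $R'$ spanned by $z$ and the top right vertex of $\beta'$ lies in $\beta\cup P\cup\beta'$, so its top side contains no crossing. Hence $\beta'$ is empty, its pocket is $P$, and $\pi(\beta')=\pi<y$. The height of $g=g(\beta')$ is thus at most $y$.

If $g$ satisfied (ii) with a crossing $u$, then $[z,u]\subseteq R'\cup[g,u]$, and $z$ would be high. So $g$ satisfies (i), and its height is between $\pi$ and $y$. Since the height of $\ell$ is less than $\pi$, we get $[x,g]\subseteq R\cup P\cup\beta'\subseteq D$.
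\end{proof}

\subsection{Points that see a crossing}\label{sec:crossing}

The notions of this subsection are invariant under reflections in the coordinate axes and under exchanging the axes. We give definitions and proofs for one orientation only.

\subsubsection{Free corners and their links}

Denote the four quadrants at a point by $\NE$, $\NW$, $\SW$ and $\SE$. A \textbf{free corner} is a pair $\delta=(u,Q)$ such that $u$ is a crossing and no cell with vertex $u$ lies in the quadrant $Q$ at $u$. We call $u$ its \textbf{apex} and $Q$ its \textbf{type}. For each $Q$, every cell occupies the quadrant $Q$ at exactly one of its vertices. Hence there are exactly $\nu$ free corners of each type.

\medskip

Let $S(\delta)$ be the set of generic points $x$ in the quadrant $Q$ at $u$ such that $[x,u]\subseteq D$ and no patrol meets the interior of $[x,u]$. A point \textbf{serves} $\delta$ if it sees all of $S(\delta)$.

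\begin{claim}\label{claim:enough}
If a set of points covers every cell and serves every free corner, then it covers every generic point that sees a crossing.
\end{claim}

\begin{proof}
Given such a point $x$, choose a crossing $u$ seen by $x$ for which $[x,u]$ is minimal. By (M), no patrol meets the interior of $[x,u]$. Let $Q$ be the quadrant at $u$ that contains $x$. If a cell occupies it, then $x$ lies in that cell. Otherwise $\delta=(u,Q)$ is free and $x\in S(\delta)$.
\end{proof}

Let $\delta=(u,\NE)$ be free. Walk left from $u$ along its horizontal patrol, and stop at the first crossing $u'$, possibly $u$ itself, for which $(u',\NW)$ is free. There is one, since the leftmost crossing of the patrol qualifies. We call $(u',\NW)$ the \textbf{horizontal partner} of $\delta$, and the segment $[u,u']$ the \textbf{horizontal link} of these two free corners. If $u'\ne u$, then the link is the bottom side of a row of cells. The union of these cells is a rectangle, the \textbf{strip} of the link. Walking down from $u$, we define in the same way the \textbf{vertical partner} $(u'',\SE)$ and the \textbf{vertical link} $[u,u'']$, whose strip lies on its right.

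\medskip

Being partners is a symmetric relation. It defines a $2$-regular graph $X$ on the $4\nu$ free corners, which is our counterpart of the auxiliary graph of \cite{GM}. The partners of the partners of $\delta$, other than $\delta$, are its \textbf{second neighbors}. Their type is opposite to that of $\delta$.

\medskip

Let $B(\delta)=[u',u'']$ be the possibly degenerate rectangle spanned by the two links of $\delta$, and let $u^*=u'+u''-u$ be its vertex opposite to $u$. Let $\Omega(\delta)$ be the set of points of $B(\delta)$ that see $u$. Note that $\Omega(\delta)$ contains both links of $\delta$.

\begin{claim}\label{claim:serve}
Every point of $\Omega(\delta)$ serves $\delta$.
\end{claim}

\begin{proof}
Let $\delta=(u,\NE)$, $z\in\Omega(\delta)$ and $x\in S(\delta)$. The two axis-parallel lines through $u$ cut $[z,x]$ into $[z,u]$, $[u,x]$, an upper left part and a lower right part. The first two parts lie in $D$. If $u'=u$, then the upper left part is a side of $[u,x]$. Otherwise, consider the patrol along the top of the strip of $[u,u']$. It does not enter $[u,x]$, so by (M) it is higher than $x$, and the upper left part lies in the strip. The lower right part is symmetric.
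\end{proof}

\subsubsection{Good and bad corners}

\begin{definition}
A free corner $\delta$ is \textbf{good} if $\Omega(\delta)$ contains the apex of a free corner of the opposite type. Otherwise it is \textbf{bad}.
\end{definition}

\begin{claim}\label{claim:good}
If $\delta$ is good, then $\Omega(\delta)$ contains the apex of a good corner of the opposite type.
\end{claim}

\begin{proof}
Let $\delta=(u,\NE)$. Among the free corners $\gamma=(w,\SW)$ with $w\in\Omega(\delta)$, choose one with $w$ nearest to $u$. Note that $[w,u]\subseteq\Omega(\delta)$. The links of $\gamma$ run right and up from $w$.

Suppose that the horizontal link ends at a crossing $w'$ strictly to the left of the vertical line through $u$. By (M), the bottom right vertex of $[w,u]$ is a crossing on the horizontal patrol of $w$. So the next crossing $w''$ to the right of $w'$ exists and lies in $[w,u]$. Since $(w',\SE)$ is free, so is $(w'',\SW)$. This contradicts the choice of $w$.

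The horizontal link of $\gamma$ thus reaches the vertical line through $u$. Similarly, its vertical link reaches the horizontal line through $u$. Hence $u\in B(\gamma)$. As $u$ sees $w$, we have $u\in\Omega(\gamma)$, and $\gamma$ is good.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x/\y in {0/1,1/1,2/0,-1/0,-1/-1,0/-1,1/-1}
  \filldraw[fill=black!8,draw=black!40] (\x,\y) rectangle (\x+1,\y+1);
\foreach \x in {0,1} \filldraw[fill=black!25,draw=black!40] (\x,0) rectangle (\x+1,1);
\draw[very thick] (0,-1)--(0,1)--(2,1)--(2,0)--(-1,0);
\fill (2,1) circle (2pt) node[above right] {$u$};
\fill (0,1) circle (2pt) node[above left] {$u'$};
\fill (2,0) circle (2pt) node[below right] {$u''$};
\fill (0,-1) circle (2pt);
\fill (-1,0) circle (2pt);
\filldraw[fill=white,thick] (0,0) circle (2.5pt);
\node[below left] at (0,0) {$u^*$};
\end{tikzpicture}
\caption{A bad corner $\delta=(u,\NE)$. The squares are cells, the dark ones form $B(\delta)$, and the thick segments are links.}\label{fig:bad}
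\end{figure}

\begin{claim}\label{claim:bad}
If $\delta$ is bad, then $B(\delta)\subseteq D$. Moreover, for each partner of $\delta$, the link that it does not share with $\delta$ contains $u^*$ and continues beyond it (Figure~\ref{fig:bad}).
\end{claim}

\begin{proof}
Let $\delta=(u,\NE)$. Number the crossings on each of its links consecutively, giving $u$ the number $0$. Let $u_{i,j}$ be the point on the vertical line through crossing $i$ of the horizontal link and on the horizontal line through crossing $j$ of the vertical link. By (M), if $w\in\Omega(\delta)$, then the crossings in $[w,u]$ are exactly the points $u_{i,j}$ that lie in $[w,u]$.

We prove by induction on $i+j$ that $u_{i,j}\in\Omega(\delta)$. This is clear if $i=0$ or $j=0$. Otherwise, the points $u_{i-1,j-1}$, $u_{i,j-1}$ and $u_{i-1,j}$ lie in $\Omega(\delta)$. They are therefore crossings, and the last two are the next crossings to the left of and below the first. As $\delta$ is bad, a cell occupies the $\SW$ quadrant at $u_{i-1,j-1}$, and this cell must be $[u_{i,j},u_{i-1,j-1}]$. Together with $[u_{i,j-1},u]$ and $[u_{i-1,j},u]$ it covers $[u_{i,j},u]$, which completes the induction.

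Hence $B(\delta)=\Omega(\delta)\subseteq D$, and no free corner of type $\SW$ has its apex in $B(\delta)$. The vertical link of $(u',\NW)$ runs down from $u'$ to such an apex, so it passes $u^*$ and leaves $B(\delta)$. The same holds for the horizontal link of $(u'',\SE)$.
\end{proof}

\begin{claim}\label{claim:partners}
Two partners cannot both be bad.
\end{claim}

\begin{proof}
Let $\delta$ and $\delta'$ be horizontal partners. If $\delta$ is bad, then by Claim~\ref{claim:bad} the vertical link of $\delta'$ is strictly longer than that of $\delta$. If $\delta'$ is bad, then it is strictly shorter.
\end{proof}

\subsubsection{Constructing the guard sets}

The \textbf{post} of a free corner with apex $u$ is $u$ if the corner is good, and $u^*$ if it is bad.

\begin{claim}\label{claim:post}
The post of $\delta$ sees the strips of the links of $\delta$, and it serves $\delta$ and both partners of $\delta$. If $\delta$ is bad, then its post also serves the second neighbors of $\delta$.
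\end{claim}

\begin{proof}
By Claim~\ref{claim:serve}, a point of a link serves both free corners that share the link. The apex of $\delta$ lies on both links of $\delta$ and in their strips, which settles the good case. Let $\delta$ be bad. By Claim~\ref{claim:bad}, the point $u^*$ lies in $\Omega(\delta)$ and on the two links that join the partners of $\delta$ to its second neighbors. Also, the union of $B(\delta)$ with either strip is a rectangle in $D$ that contains $u^*$.
\end{proof}

Call a bad corner \textbf{lonely} if none of its second neighbors is bad. For each type $Q$, let $Z_Q$ consist of
\begin{itemize}
\item the posts of all free corners of type $Q$, and
\item the posts of the lonely corners of the type opposite to $Q$.
\end{itemize}
In addition, let $Z_V$ be the set of apexes of the free corners of types $\NE$ and $\NW$. Let $Z_H$ be the set of apexes of those of types $\NE$ and $\SE$.

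\begin{lemma}\label{lemma:six}
Each of the six sets $Z_{\NE}$, $Z_{\NW}$, $Z_{\SW}$, $Z_{\SE}$, $Z_V$, $Z_H$ covers every cell and serves every free corner.
\end{lemma}

\begin{proof}
Every cell belongs to a maximal horizontal row of cells. The bottom side of this row is a link between free corners of types $\NW$ and $\NE$, and its top side is a link between free corners of types $\SW$ and $\SE$. The row is the strip of both links. So it is seen from the apex and from the post of each of these four corners, and all six sets cover the cells.

Consider $Z_Q$. Every free corner whose type is not opposite to $Q$ has type $Q$ or has a partner of type $Q$, and it is served by Claim~\ref{claim:post}. Now let the type of $\delta$ be opposite to $Q$.
\begin{itemize}
\item If $\delta$ is good, then by Claim~\ref{claim:good} the set $\Omega(\delta)$ contains the apex of a good corner of type $Q$. This apex belongs to $Z_Q$, and it serves $\delta$ by Claim~\ref{claim:serve}.
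\item If $\delta$ is bad but not lonely, then it has a bad second neighbor $\gamma$. The type of $\gamma$ is $Q$, and its post serves $\delta$ by Claim~\ref{claim:post}.
\item If $\delta$ is lonely, then its own post belongs to $Z_Q$.
\end{itemize}

Finally, $Z_V$ contains an end of every vertical link, and $Z_H$ contains an end of every horizontal link. By Claim~\ref{claim:serve}, both sets serve every free corner.
\end{proof}

\subsubsection{Estimating their sizes}

By Claim~\ref{claim:partners} and the definition, any two lonely corners are at distance at least $3$ in $X$. Their closed neighborhoods are thus pairwise disjoint sets of three nodes, so there are at most $4\nu/3$ lonely corners. It follows that
\[
|Z_{\NE}|+|Z_{\NW}|+|Z_{\SW}|+|Z_{\SE}|\le4\nu+\frac{4\nu}{3},
\]
and one of these four sets has at most $\lfloor4\nu/3\rfloor$ elements.

\medskip

There are $2\nu$ free corners of types $\NE$ and $\NW$, and the topmost crossing of each vertical patrol is the apex of two of them. Therefore $|Z_V|\le2\nu-|M_V|$. Symmetrically, $|Z_H|\le2\nu-|M_H|$.

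\subsection{Combining the two classes}

Take the smallest of the six sets, and add the $\kappa$ points $g(\beta)$. The generic points that see a crossing are covered by Lemma~\ref{lemma:six} and Claim~\ref{claim:enough}, and the other generic points by Lemma~\ref{lemma:shafts}. We have obtained a point guard system of the size stated in Theorem~\ref{thm:main}$'$. This also completes the proof of Theorem~\ref{thm:main}.\qed

\section{Algorithmic aspects}

The proof turns any two given systems $M_V$ and $M_H$ into a point guard system in polynomial time. Indeed, the cells, shafts, pockets and links can be read off the grid formed by the lines of the sides and of the patrols, and the height of each $g(\beta)$ is that of a side or of a patrol. In $D_\eps$ all these coordinates are affine functions of $\eps$, and their order is the same for all small $\eps>0$. So we may treat $\eps$ as an infinitesimal and substitute $\eps=0$ at the end, which is the limit taken in Lemma~\ref{lemma:technical}.

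\medskip

Without holes, an optimal point guard system can be computed directly \cite{Me}. With holes, computing $p$ is NP-hard \cite{BM}, and so is computing $m_H$ \cite{BCLMMV}. However, Biedl, Chan, Lee, Mehrabi, Montecchiani and Vosoughpour \cite{BCLMMV} gave a polynomial time algorithm that finds a horizontal mobile guard system of size $O(m_H)$ in any orthogonal polygon, with holes allowed.

\begin{corollary}
There is an absolute constant $C$ such that, for any rectilinear domain with $h$ holes, a point guard system of size at most $Cp+\frac43h$ can be found in polynomial time.
\end{corollary}

\begin{proof}
The maximal horizontal segments through the members of a point guard system form a mobile guard system, so $m_H\le p$, and likewise $m_V\le p$. Running the algorithm of \cite{BCLMMV} in both directions gives systems with $|M_V|+|M_H|=O(p)$. By Theorem~\ref{thm:main}$'$ and Lemma~\ref{lemma:euler}, our construction turns them into at most $\frac43(|M_V|+|M_H|+h-1)$ point guards.
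\end{proof}

\end{document}
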